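# Complete XYZ tunability and Kitaev bonds from symmetric top molecules in one rotating field

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a single continuous, circularly polarized field gives full control of the planar dipolar XYZ model with symmetric top molecules. For molecules with a spin or parity doublet, every ratio of the Ising, exchange and pair-creation couplings can be reached, as can every XYZ chain with its signs. The earlier single-frequency scheme reaches one-parameter curves of such ratios. On a honeycomb lattice buckled by 4.4°, the same field produces exact Kitaev interactions on the nearest-neighbor bonds, with parameters in closed form. Their strength is 0.095 d²/a³ for dipole moment d and bond length a, over three times that of the existing first-order construction, which dresses 25 rotational states. One frequency is the minimum for identical molecules in uniform fields. Kitaev bonds also occur for a rigid top with no doublet structure. The 1/R³ tail of the interaction remains.

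## I. Introduction

Magnets whose spin couplings depend on the bond direction include the compass models and Kitaev's honeycomb model [1]. Polar molecules are natural candidates for simulating them, since the dipole-dipole interaction couples molecular rotation to the direction joining two molecules. Usually the terms responsible are far off resonance. Pulse sequences applied to the remaining terms have produced XXZ and XYZ magnets [2–4], but there all spin components share one angular dependence.

Wall, Maeda, and Carr [5] showed that symmetric top molecules (STMs) can restore the missing terms with one microwave frequency. They tune two dressed levels to a crossing and obtain a planar model with Ising, exchange and direction-dependent pair-creation couplings. The crossing condition uses up one of their two dimensionless controls. For a given transition and polarization, the coupling ratios therefore move along a curve.

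Kitaev interactions have required more resources. Micheli, Brennen, and Zoller [6] use two or three microwave fields on a bilayer of ²Σ molecules. Their coupling is of second order, and needs spacings at which the dipolar energy matches the spin-rotation splitting. Gorshkov, Hazzard, and Rey [7] obtain Kitaev bonds of strength 0.0284 d²/a³ at first order. They use numerically determined superpositions of 25 rotational states, with roughly one microwave field per state. Rydberg proposals use laser-assisted couplings with site-dependent offsets [8] or gate sequences [9], or give a Kitaev–Heisenberg model from van der Waals forces [10].

In this work we replace the level crossing by a resonance in which the dressed splitting equals the frequency of a rotating radio-frequency field. The mechanism is a form of the rotary resonance known in nuclear magnetic resonance [11]. Related ideas are magic-angle decoupling [12], the tuning of dipolar forces by rotating fields [13], and interactions between Floquet states away from such resonances [14]. What is new is that the resonance leaves two continuous controls free in an STM, and that these suffice for complete planar tunability and, with the buckling angle, for exact Kitaev bonds. Compared with Ref. [5], we need one further static control, either a tensor light shift or a magnetic field.

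Section II derives the general interaction at the resonance. Section III constructs the molecular states and their couplings. Section IV obtains the spin models and states the limits of the scheme, and Sec. V concludes. The appendix treats the rigid top. All derivations are analytic.

## II. Phenomenological description of the resonance

This section reduces the interaction to four constants, independently of molecular details. We consider identical molecules pinned at fixed points and set $\hbar=4\pi\epsilon_0=1$.

Let the static fields be symmetric about the $z$ axis, and apply the electric field $F_1(\cos\omega t,\sin\omega t,0)$. In the co-rotating frame the molecular Hamiltonian $H_r$ is exactly time independent. In every case below, $H_r$, $d_x$ and $d_z$ are real matrices and $d_y$ is imaginary.

We encode a spin $\mathbf S$ in two real eigenstates, on which $H_r=-\nu S^z$ up to a constant. In the interaction picture, $d_\pm=d_x\pm id_y$ and $d_z$ become

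$$
\begin{aligned}
d_+&=e^{i\omega t}\left[hS^z+gS^+e^{-i\nu t}+rS^-e^{i\nu t}\right],\\
d_z&=vS^z+p\left(S^+e^{-i\nu t}+S^-e^{i\nu t}\right),
\end{aligned}\tag{1}
$$

with $h,g,r,v,p$ real. Multiples of the identity are treated at the end of this section.

For two molecules with separation $(R,\theta,\phi)$, put $u=\cos^2\theta$. With the first operator in each product acting on the first molecule, their interaction is

$$
\begin{aligned}
R^3H_{\rm dd}={}&(1-3u)\left[d_zd_z-\tfrac14(d_+d_-+d_-d_+)\right]\\
&-\tfrac32\sin\theta\cos\theta\left[(d_zd_++d_+d_z)e^{-i\phi}+{\rm h.c.}\right]\\
&-\tfrac34(1-u)\left[d_+d_+e^{-2i\phi}+{\rm h.c.}\right].
\end{aligned}\tag{2}
$$

For any $\nu>0$, the first bracket averages over time to $US^zS^z+E(S^xS^x+S^yS^y)$. At the resonance $\nu=\omega$, the product $d_zd_++d_+d_z$ averages to $X(S^zS^++S^+S^z)$, and $d_+d_+$ averages to $WS^+S^+$. The constants are

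$$
U=v^2-\tfrac12h^2,\quad E=2p^2-\tfrac12(g^2+r^2),\quad W=g^2,\quad X=vg+ph. \tag{3}
$$

Define $S^n$ and $S^t$ by $S^n+iS^t=S^+e^{-i\phi}$. The averaged interaction is $\mathbf S_i\cdot\mathcal J\,\mathbf S_j/R^3$, where in the basis $(n,t,z)$

$$
\mathcal J=\begin{pmatrix}
(1-3u)E-\frac32(1-u)W&0&-3X\sin\theta\cos\theta\\
0&(1-3u)E+\frac32(1-u)W&0\\
-3X\sin\theta\cos\theta&0&(1-3u)U
\end{pmatrix}. \tag{4}
$$

We also use two other settings. At $\nu=3\omega$ only $U$ and $E$ survive. At $\nu=2\omega$ the second line of Eq. (2) averages to zero, while $d_+d_+$ averages to $gh(S^zS^++S^+S^z)$.

Time averaging is the standard secular approximation. For a finite array whose interaction has norm at most $V$, the exact and averaged propagators over one period $T=2\pi/\omega$ each lie within $(VT)^2/2$ of the same first-order expression. At multiples $t$ of the period they therefore differ by at most $V^2Tt$.

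The identity parts omitted from Eq. (1) generate one-body terms. At $\nu=\omega$ there is a transverse field proportional to $\sum_j\sin\theta\cos\theta\,e^{-i\phi}/R^3$. It vanishes in a plane and at any site with threefold symmetry about $z$. There is also a longitudinal field, uniform when all sites are equivalent. A small detuning of $\nu$ cancels this field or sets it to a chosen value.

## III. Symmetric top molecules in static and rotating fields

We now find pairs of STM levels whose transverse and longitudinal dipoles have any prescribed ratio, and then dress them. The outcome is the two-parameter family of couplings in Eq. (10).

### A. Doublets with tunable dipole anisotropy

Within a manifold with rotational quantum numbers $J$ and $K$, the dipole of an STM is $\mathbf d=\mu\mathbf J$, with $\mu=dK/[J(J+1)]$ [15]. Take two nearly degenerate levels $|\pm\rangle$ whose angular momentum projections differ by one, and describe them by spin operators $\mathbf s$. Axial symmetry gives

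$$
\mathbf d=(d_\perp s^x,\ d_\perp s^y,\ d_0+d_\parallel s^z),\qquad G\equiv d_\perp/d_\parallel. \tag{5}
$$

Each of the following constructions yields every $G\in(0,\infty)$.

*Spin doublet.* Let a $J=K=1$ top carry an electronic or nuclear spin $I=1/2$, with Hamiltonian $\lambda\,\mathbf J\cdot\mathbf I+qJ_z^2$. Here $q$ is the tensor shift of the trapping light. It has opposite signs for light polarized along $z$ and light divided equally between $x$ and $y$. The level structure is that of the $j=1/2$ doublet of Kitaev materials [16].

Take $\lambda>0$; for $\lambda<0$, reverse $q$ and use the highest doublet. In the basis $|M,M_I\rangle=|\pm1,\mp\frac12\rangle,|0,\pm\frac12\rangle$, the Hamiltonian has diagonal entries $q-\lambda/2$ and $0$, and off-diagonal entry $\lambda/\sqrt2$. Its lower eigenvectors are

$$
|\pm\rangle=\pm\left(\cos\chi\,|{\pm1},\mp\tfrac12\rangle-\sin\chi\,|0,\pm\tfrac12\rangle\right).
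$$

They lie below the remaining states at $q+\lambda/2$, so they form an isolated ground doublet. Evaluating $\mathbf d=d\,\mathbf J/2$ gives $G=\sqrt2\tan\chi$ and

$$
\frac q\lambda=\frac{(G-1)(G+2)}{2G},\qquad d_\parallel=\frac{2d}{2+G^2},\qquad d_\perp=\frac{2Gd}{2+G^2}. \tag{6}
$$

A weak static electric field along $z$ provides a splitting $\omega_0s^z$.

*Parity doublet.* For a $J=|K|=3/2$ manifold with doubling $\Delta$, such as the ground state of OH, parallel electric and magnetic fields give [17]

$$
H=\tfrac12\Delta\,\tau_x-\mu F_0\,\tau_zJ_z+bJ_z,\qquad \mathbf d=\mu\tau_z\mathbf J.
$$

Here $\tau_z$ is the sign of $K$, $\mu=2d/5$, and $b$ is the Zeeman coefficient. The energies are $bM\pm\epsilon_M$, with $\epsilon_M^2=\Delta^2/4+\mu^2F_0^2M^2$.

Choose $|+\rangle$ as the lower $M=3/2$ level and $|-\rangle$ as the upper $M=1/2$ level. They cross at $b=\epsilon_{3/2}+\epsilon_{1/2}$, and a small offset of $b$ sets $\omega_0$. With $\sin\chi_M=\Delta/2\epsilon_M$ and $\bar\chi=(\chi_{3/2}+\chi_{1/2})/2$,

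$$
d_\parallel=\tfrac12\mu\,(3\cos\chi_{3/2}+\cos\chi_{1/2}),\qquad d_\perp=\sqrt3\,\mu\sin\bar\chi. \tag{7}
$$

As $F_0$ rises from zero to infinity, $G$ falls from infinity to zero. Since $\chi_{3/2}\le\bar\chi$, we always have $d_\parallel^2+d_\perp^2\ge9\mu^2/4=0.36\,d^2$.

Only one level lies above the crossing, at height $2\epsilon_{3/2}$. The others lie below it by $2\epsilon_{1/2}$, by $\epsilon_{3/2}+\epsilon_{1/2}$, or by at least $\epsilon_{3/2}+3\epsilon_{1/2}$. Because $\epsilon_{1/2}<\epsilon_{3/2}<3\epsilon_{1/2}$, no two-molecule process out of the doublet conserves energy.

### B. Dressing by a rotating field

We take $\omega$ large compared with the dipolar energy and small compared with the energy defect of any process leaving the doublet. Then $H_r=(\omega_0-\omega)s^z-d_\perp F_1s^x$. For any $c\in(-1,1)$, set

$$
\omega_0=\omega-\nu c,\qquad d_\perp F_1=\nu\sqrt{1-c^2}. \tag{8}
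$$

This gives $H_r=-\nu S^z$ with $S^z=c\,s^z+\sqrt{1-c^2}\,s^x$ and $S^y=s^y$. The resonance condition fixes only the scale $\nu$, so both $c$ and $G$ remain free.

### C. Dipole-dipole interactions in the dressed states

Expressing Eq. (5) through $\mathbf S$ gives Eq. (1) with

$$
\begin{gathered}
g=\tfrac12d_\perp(1+c),\qquad r=-\tfrac12d_\perp(1-c),\qquad h=d_\perp\sqrt{1-c^2},\\
v=d_\parallel c,\qquad p=-\tfrac12d_\parallel\sqrt{1-c^2}.
\end{gathered}\tag{9}
$$

The only identity part is $d_0$, which produces just a longitudinal field at $\nu=2\omega$ or $3\omega$. Writing $P=d_\parallel^2$ and $Q=d_\perp^2$, Eq. (3) becomes

$$
\begin{aligned}
U&=Pc^2-\tfrac12Q(1-c^2), & E&=\tfrac12P(1-c^2)-\tfrac14Q(1+c^2),\\
W&=\tfrac14Q(1+c)^2, & X^2&=PW(1-2c)^2.
\end{aligned}\tag{10}
$$

Two useful combinations are

$$
U+2E=P-Q,\qquad U-E=\tfrac14(3c^2-1)(2P+Q). \tag{11}
$$

## IV. Unconventional spin models with one frequency

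Our main results are the inversion of Eq. (10), given in Eqs. (13) and (14), and the Kitaev point of Eqs. (17) and (18).

### A. Complete tunability of XYZ models

For any lattice perpendicular to $z$, Eq. (4) gives

$$
H=\sum_{i<j}\frac{(E-\frac32W)S_i^nS_j^n+(E+\frac32W)S_i^tS_j^t+US_i^zS_j^z}{R_{ij}^3}. \tag{12}
$$

This is the pinned-molecule model of Ref. [5]. A spin rotation by $\pi/2$ about $z$ reverses the sign of $W$, so we take $W\ge0$.

**Result 1.** *Given $U$, $E$ and $W>0$ with $U>-2W$, there are $G$ and $c$ for which the couplings are a positive multiple of $(U,E,W)$.*

To show this, consider the quartic

$$
f(c)=(1+c)^2\left[(1-c^2)U-2c^2E\right]-2W(3c^2-1). \tag{13}
$$

Since $f(-1)=-4W<0$ and $f(0)=U+2W>0$, it has a root $c\in(-1,0)$. At that root define

$$
Q=\frac{4W}{(1+c)^2},\qquad P=\frac1{c^2}\left[U+2W\,\frac{1-c}{1+c}\right]. \tag{14}
$$

Both are positive, because $(1-c)/(1+c)>1$. They satisfy the equations for $U$ and $W$ in Eq. (10) identically. The equation for $E$, multiplied by $2c^2(1+c)^2$, is $f(c)=0$. Section III A supplies a doublet with $G^2=Q/P$, which completes the proof.

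For $W=0$, apply Result 1 to $(\varepsilon U,\varepsilon E,1)$ with small $\varepsilon>0$, and operate at $\nu=3\omega$. Thus all models with $U\ge0$ are reached. For any other target $H$, at least $-H$ is reached, which has the same eigenstates and the reversed dynamics. In this sense every ratio $U:E:W$ is available. Examples are the pure pair-creation model $U=E=0$ and the compass couplings $U=0$, $E=\pm3W/2$.

The strength in Result 1 is uniformly bounded below. Let $N=\max(|U|,|E|,W)$ for the realized couplings.

- If $c\ge-0.65$, Eqs. (10) and (11) give $Q<33N$ and $P\le Q+3N<36N$.
- If $c\le-0.65$, Eq. (11) gives $2P+Q<30N$.

Hence $N>\max(P,Q)/36$. For the parity doublet this means $N>d^2/200$ for every target.

For chains, even the overall sign is under control.

**Result 2.** *Every chain $\sum_{i<j}|i-j|^{-3}\sum_\alpha\Lambda_\alpha S_i^\alpha S_j^\alpha$ is realized, up to a positive factor and a global spin rotation.*

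Order the couplings as $\Lambda_1\le\Lambda_2\le\Lambda_3$. If $\Lambda_3\ge0$, use Eq. (12) with $U=\Lambda_3$, $E=(\Lambda_1+\Lambda_2)/2$ and $W=(\Lambda_2-\Lambda_1)/3$.

If $\Lambda_3<0$, use Result 1 to obtain $(U,E)=\kappa(\Lambda_2-\Lambda_1-\Lambda_3,\,-\Lambda_2)$ with some $\kappa>0$. This is allowed because $U>0$. Operate at $\nu=2\omega$, with the chain in the $xz$ plane and $1/3<u\le1$. In the basis $(x,y,z)$, Eq. (2) then gives

$$
\mathcal J=\kappa(3u-1)\begin{pmatrix}\Lambda_2&0&\beta\\0&\Lambda_2&0\\\beta&0&\Lambda_1+\Lambda_3-\Lambda_2\end{pmatrix},\qquad \beta=-\frac{3(1-u)gh}{2\kappa(3u-1)}.
$$

Since $gh\ne0$, the tilt can give $\beta^2$ any nonnegative value. Choose $\beta^2=(\Lambda_3-\Lambda_2)(\Lambda_2-\Lambda_1)$. The $xz$ block of the displayed matrix then has trace $\Lambda_1+\Lambda_3$ and determinant $\Lambda_1\Lambda_3$, as required.

### B. Kitaev bonds on a buckled honeycomb lattice

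Displace the two sublattices of a honeycomb lattice along $z$. The three bonds from one site then have length $a$, a common polar angle $\theta$, and azimuths $0$, $2\pi/3$, $4\pi/3$.

Suppose that $\mathcal J=J_K\,\mathbf e\mathbf e^T$, with $\mathbf e=(\pm\sqrt{2/3},0,\sqrt{1/3})$ in the basis $(n,t,z)$. The vectors $\mathbf e$ of different bonds have scalar product $\frac23\cos\frac{2\pi}3+\frac13=0$. They therefore define orthogonal spin axes $\gamma=1,2,3$, and the nearest-neighbor Hamiltonian is Kitaev's,

$$
H_{\rm nn}=\frac{J_K}{a^3}\sum_\gamma\sum_{\langle ij\rangle_\gamma}S_i^\gamma S_j^\gamma .
$$

This form is attained whenever $W>0$, $X^2>W^2$ and

$$
U=E=-\frac32\,\frac{WX^2}{X^2-W^2}, \tag{15}
$$

provided that we choose

$$
u=\frac{W^2}{2X^2+W^2},\qquad\text{which gives}\qquad J_K=-\tfrac92(1-u)W. \tag{16}
$$

Indeed, these equations imply $(1-3u)E=-\frac32(1-u)W=J_K/3$ and $9u(1-u)X^2=2J_K^2/9$. Equation (4) then has diagonal $(2J_K/3,\,0,\,J_K/3)$ and off-diagonal entry $\pm\sqrt2J_K/3$.

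**Result 3.** *Either doublet gives exact ferromagnetic Kitaev bonds at*

$$
c=-1/\sqrt3,\qquad (G^2-1)(2\zeta^3-G^2)=\tfrac32\zeta^2G^2,\qquad \zeta=2+\sqrt3, \tag{17}
$$

*where $G^2$ is the smaller root.*

By Eq. (11), this value of $c$ makes $U=E=P(1-G^2)/3$. Equation (10) gives $W=PG^2/(6\zeta)$ and $X^2/W^2=2\zeta^3/G^2$. Substitution into Eq. (15) yields the quadratic in Eq. (17). Its smaller root is $G^2\approx1.2554$, for which $X^2/W^2\approx82.8>1$, as needed.

From Eqs. (6), (8) and (16), the settings for the spin doublet are

$$
\begin{gathered}
\omega_0=(1+1/\sqrt3)\,\omega,\qquad d_\perp F_1=\sqrt{2/3}\,\omega,\qquad q/\lambda\approx0.168,\\
u\approx0.0060,\qquad\theta\approx85.6^\circ,\qquad J_K\approx-0.0947\,d^2 .
\end{gathered}\tag{18}
$$

The coupling is 3.3 times that of Ref. [7], in the same normalization. The dressed $z$ axis is the [111] direction of the Kitaev axes. A detuning from resonance therefore supplies the field that gaps the nearest-neighbor model [1].

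The Kitaev point is interior to the accessible set. The four independent entries of Eq. (4) are linear combinations of the usual $J$, $K$, $\Gamma$, $\Gamma'$ honeycomb couplings [18]. Their ratios are described locally by

$$
\rho_0=\frac{(1-3u)(U-E)}{(1-u)W},\qquad\rho_1=\frac{(1-3u)E}{(1-u)W},\qquad\rho_2=\frac{uX^2}{(1-u)W^2}.
$$

At $c=-1/\sqrt3$, the ratio $\rho_0$ vanishes for all $G$ and $u$, and $\partial_c\rho_0\neq0$. There $|\rho_1|\propto(1-3u)(G^2-1)/[(1-u)G^2]$ and $\rho_2\propto u/[(1-u)G^2]$, so

$$
\det\frac{\partial(\ln|\rho_1|,\ln\rho_2)}{\partial(\ln G^2,u)}=\frac1{1-u}\left[\frac1{(G^2-1)u}-\frac2{1-3u}\right]>0 .
$$

Hence $c$, $G$ and $\theta$ tune the Heisenberg, $\Gamma$ and $\Gamma'$ perturbations independently. Moreover, Eqs. (1)–(4) hold for any number of molecular levels. By the implicit function theorem, a sufficiently weak admixture of other levels by the drive can be cancelled exactly by retuning.

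A doublet is not essential, as we prove in the appendix.

**Result 4.** *A rigid $J=K=1$ top with any nonzero tensor shift $q$ has exact Kitaev bonds in one rotating field, with $u<1/33$ and $J_K<-0.08\,d^2$.*

### C. Necessity of the drive and limits of the scheme

Identical molecules in uniform static fields cannot give Kitaev bonds at first order in the dipolar interaction, in any geometry. There are two cases.

- If the two spin states are degenerate, then $\mathbf d=A\mathbf S+\text{const}$ for a real $3\times3$ matrix $A$, and $\mathcal J=A^T(1-3\hat{\mathbf R}\hat{\mathbf R}^T)A$. The three bonds at a site must involve three independent spin components, so $A$ is invertible. Then $\mathcal J$ has rank three, whereas a Kitaev bond has rank one.
- If the states are split, only terms conserving the total $S^z$ survive. Every rank-one bond then couples the same component $S^z$.

One frequency is thus the minimum.

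Our Kitaev results concern the nearest-neighbor bonds. At the point (18), the second-neighbor couplings along $(n,t,z)$ are $(0.131,\,0.001,\,0.066)\,J_K/a^3$. Those of Ref. [7] are $(0.128,\,0.128,\,-0.064)\,J_K/a^3$, while the scheme of Ref. [6] has much weaker tails. Renormalization-group calculations find that the tail in Ref. [7] orders the ground state [19]. We have not determined the ground state with our tail, and do not claim a spin liquid.

We have also neglected zero-point motion and all spins beyond those specified. The latter must be decoupled, or their couplings made small compared with the level spacings and anharmonicity used here. The fields must be uniform enough to hold $\nu-\omega$ within a fraction of the spin coupling. For scale, $d=1.85$ D (CH₃F) and $a=500$ nm give $d^2/a^3\approx2\pi\times4.1$ kHz, and a Kitaev coupling of about $2\pi\times0.4$ kHz.

## V. Conclusion

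Matching the dressed splitting of an STM to the frequency of one rotating field makes the nonsecular dipolar terms resonant without fixing the dressing angle. Together with a static control of the dipole anisotropy, this extends the single-frequency proposal of Ref. [5] from curves of couplings to all coupling ratios of the planar model and to all XYZ chains. A slight buckling gives exact Kitaev bonds and an open neighborhood of $J$–$K$–$\Gamma$–$\Gamma'$ models. Whether some point of that neighborhood compensates the dipolar tail well enough to support a spin liquid remains open.

## Appendix: Kitaev bonds for a rigid symmetric top

Here we prove Result 4, measuring dipoles in units of $\mu=d/2$. The rotating-frame Hamiltonian is $H_r=\delta J_z+qJ_z^2+\Omega J_x$, where $\delta=\omega_0-\omega$ is set by the static electric field and $\Omega=-F_1$. In the basis $|\alpha_{1,2}\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$, $|\alpha_3\rangle=|0\rangle$,

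$$
H_r=\begin{pmatrix}q&\delta&\Omega\\\delta&q&0\\\Omega&0&0\end{pmatrix},\qquad
\begin{aligned}J_z&=|\alpha_1\rangle\langle\alpha_2|+{\rm h.c.},\\J_x&=|\alpha_1\rangle\langle\alpha_3|+{\rm h.c.},\\iJ_y&=|\alpha_2\rangle\langle\alpha_3|-{\rm h.c.}\end{aligned}
$$

*Dressed states.* For $0<k<1$ and $y>0$, let $m=2/(3+k+4y)$. Define a unit vector $\boldsymbol\eta$ with positive entries by

$$
\eta_1^2=(1+y)m,\qquad\eta_2^2=ym,\qquad\eta_3^2=\tfrac12(1+k)m .
$$

Choose $q=\eta_1(1-k)/2$, $\delta=\eta_2(1+k)/2$ and $\Omega=\eta_3$. Multiplying $q,\delta,\Omega,\omega$ by a common nonzero factor preserves the eigenvectors and the resonance, so this choice covers every $q\neq0$.

Direct multiplication gives $H_r\boldsymbol\eta=\eta_1\boldsymbol\eta$. From ${\rm Tr}\,H_r=2q$ and $\det H_r=-q\Omega^2$, the other eigenvalues are $(-k\eta_1\mp\nu)/2$, with $\nu^2=m(1+k^2y)$. We call their real eigenvectors $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$, orient them so that their cross product is $\boldsymbol\eta$, and set $\omega=\nu$. We also put

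$$
w=k^2y,\qquad\xi=k\eta_2/\nu,\qquad\xi^2=\frac w{1+w},\qquad1-\xi^2=\frac m{\nu^2}.
$$

*Matrix elements.* The orientation gives $\langle\uparrow|iJ_y|\downarrow\rangle=\eta_1$. We next use the commutators

$$
[H_r,J_z]=-\Omega\,iJ_y,\qquad[H_r,J_x]=\delta\,iJ_y+q\left(|\alpha_1\rangle\langle\alpha_3|-{\rm h.c.}\right).
$$

Their off-diagonal elements give $p=\eta_1\eta_3/\nu$ and $\langle\uparrow|J_x|\downarrow\rangle=-\eta_1\xi$. Hence $g=\eta_1(1-\xi)$ and $r=-\eta_1(1+\xi)$.

For the diagonal elements, write

$$
H_r+\tfrac12k\eta_1=-\nu S^z+\tfrac12(2+k)\eta_1\,|\boldsymbol\eta\rangle\langle\boldsymbol\eta| .
$$

Tracing this against $J_z$ and $J_x$ gives

$$
v=-\frac{m\eta_2}\nu\,(k^2+2k-1+2ky),\qquad h=-\frac{2m\eta_3}\nu\,[1+(2-k)y].
$$

Equation (3) then yields

$$
\begin{aligned}
W&=\eta_1^2(1-\xi)^2,\\
E&=\eta_1^2[k-(2+k)\xi^2]=\tfrac12m^2(1-\xi^2)\,k(1+y)(1-2ky)(3+k+4y),\\
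U&=m^2(1-\xi^2)\left\{y(k^2+2k-1+2ky)^2-(1+k)[1+(2-k)y]^2\right\}.
\end{aligned}
$$

Expanding, $U-E=m^2(1-\xi^2)\Phi/(2k^4)$, where

$$
\begin{aligned}
\Phi={}&16w^3+(8k^3+36k^2-12k-8)w^2\\
&+k^2(2k^4+10k^3+13k^2-19k-6)w-k^4(k^2+5k+2).
\end{aligned}
$$

Equation (15) asks for a common zero of $\Phi$ and

$$
\Psi=\frac EW+\frac32\,\frac{X^2}{X^2-W^2}.
$$

*Existence.* Consider the rectangle $0.55\le k\le0.85$, $1/2\le w\le3/5$. On it we have $1/3\le\xi^2\le3/8$, $0.15<(1-\xi)^2<0.179$ and $\eta_1^2>1/2$.

The products $vg$ and $ph$ are both negative, and $m[1+(2-k)y]\ge\eta_1^2$. Therefore

$$
\frac{|X|}W\ge\frac{|ph|}W\ge\eta_1(1+k)\frac{1+\xi}{1-\xi}>\frac{1.55}{\sqrt2}(2+\sqrt3)>4 .
$$

So $\Psi$ is continuous, and its second term lies between $1.5$ and $1.6$. The signs on the four edges are as follows.

- At $k=0.55$, $E/W\le-0.3/0.179<-1.67$, so $\Psi<0$.
- At $k=0.85$, $E/W\ge-0.21875/0.15>-1.46$, so $\Psi>0$.
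- At $w=1/2$, $\Phi=\frac32k(k-1)(3k^2-2k+2)<0$.
- At $w=3/5$,
$$\Phi=0.2k^6+k^5+k^2(5.8k^2-8.52k+3.2)+(6.16k^2-4.32k+0.576)>0 .$$
Here the first quadratic has negative discriminant, and the second is positive and increasing for $k\ge0.55$.

The Poincaré–Miranda theorem [20] states that two continuous functions on a rectangle have a common zero if one takes opposite signs on the left and right edges and the other on the top and bottom edges. Equation (15) therefore has a solution. Since $|X|>4W$ and $W>0.075\mu^2$, Eq. (16) gives $u<1/33$ and $J_K<-0.32\mu^2=-0.08\,d^2$.

*Isolation of the third level.* This level lies $\varrho\omega$ above the midpoint of the two spin states, where

$$
\varrho^2=\tfrac14(2+k)^2\left(1-\xi^2+\xi^2/k^2\right).
$$

On the rectangle, $\varrho^2\ge(2+k)^2(2+k^{-2})/12$. This bound decreases for $k<1$ and exceeds $2.29$ at $k=0.85$. Bounding the two factors separately gives $\varrho^2<3.8$. Thus $1.51<\varrho<1.95$.

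Terms that move one molecule to the third level oscillate at $(\varrho+\frac12+\ell)\omega$, and terms that move two oscillate at $(2\varrho+\ell)\omega$, with $\ell$ an integer. None of these frequencies vanishes, so all such terms average out when $|q|\gg d^2/a^3$. This completes the proof.

As a guide, interpolating the formulas above between $k=0.70$ and $0.72$ places a solution near $(q,\delta,\Omega)\approx(0.17,\,0.72,\,0.74)\,\omega$, with $\theta\approx84.5^\circ$ and $J_K\approx-0.095\,d^2$. The proof does not use these rounded values.
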